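\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ue}{{\mathcal U}^e}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\overline{\otimes}}}

\title{Higher $L^2$-Betti numbers of free group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the third $L^2$-Betti number of a free group factor, in the sense of A. Connes and D. Shlyakhtenko, is infinite. We also construct a group factor whose $L^2$-Betti numbers are infinite in every odd degree. To our knowledge, these are the first non-zero $L^2$-Betti numbers of von Neumann algebras beyond degree one. The proof rests on a dichotomy for first order deformations of the scalars, and on an explicit matrix over the hyperfinite factor whose kernel depends on infinitely many algebraically independent numbers.
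\end{abstract}

\maketitle

\section{Introduction}

The $L^2$-Betti numbers of a tracial von Neumann algebra $M$ were introduced by A. Connes and D. Shlyakhtenko in \cite{CS}. They are the dimensions of certain algebraic Hochschild homology groups:
\[\beta_k^{(2)}(M)=\dim_{M\hot M^o}\Tor_k^{M\otimes M^o}(M\hot M^o,M)\in[0,\infty].\]
Applied to a group ring $\Cz\Gamma$, the same construction returns the $L^2$-Betti numbers of $\Gamma$. The guiding question of \cite{CS}, and of A. Thom's cohomological treatment \cite{T}, is how $\beta_k^{(2)}(L\Gamma)$ relates to $\beta_k^{(2)}(\Gamma)$, above all for the free groups $F_n$.
\mn
Degree one is now understood for free groups. Thom's continuous version of the first cohomology always vanishes, by S. Popa and S. Vaes \cite{PV}. On the other hand, J. Huang, K. Kudaybergenov, F. Sukochev and B. Yan \cite{HKSY} proved that $\beta_1^{(2)}(LF_n)=\infty$. In higher degrees, the computations we know of are vanishing results, for abelian algebras \cite{CS} and for algebras with diffuse center \cite{T}. The isomorphism of the free group factors \cite{O}, and the examples in \cite{Sh}, show that $L\Gamma$ does not determine the $L^2$-Betti numbers of $\Gamma$. They leave open whether the theory of \cite{CS} is identically zero in degrees $k\geq2$. For $LF_n$, vanishing would be the natural guess, since $F_n$ has cohomological dimension one.
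\mn
We show that this guess is wrong. Our main result, Theorem \ref{main}, gives
\[\beta_3^{(2)}(N\ast LF_\infty)=\infty\]
for every Connes embeddable $N$. In particular $\beta_3^{(2)}(LF_\infty)=\infty$, and by \cite{O} the same holds for $LF_n$, $n\geq 2$. Moreover, there is an explicit countable group $G$ with
\[\beta_k^{(2)}(LG)=\infty,\quad\mbox{for all odd } k.\]
We do not decide the even degrees, nor the degrees $k\geq5$ for $LF_n$. However, we show that all $L^2$-Betti numbers of $LF_n$ in positive degree are infinite, provided that a family of obstruction classes vanishes.
\mn
The idea is as follows. A boundary in an algebraic chain complex is a finite expression, so it is defined over a finitely generated subfield of $\Cz$. We construct cycles that depend on infinitely many algebraically independent numbers. If such a cycle were a boundary, then differentiating with respect to a number which the boundary does not involve would give a contradiction. The differentiation may be obstructed, but then the obstruction itself yields a class in degree three. Transcendence degree is a classical source of lower bounds in complexity theory, see \cite{BCS}. The result is also reminiscent of the large discrete homology of completions of free groups, found by A. K. Bousfield \cite{B} and by S. O. Ivanov and R. Mikhailov \cite{IM}.
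\mn
Section $2$ constructs derivations on free products, adapting the method of \cite{HKSY}. Section $3$ uses them to reduce our problem to a linear one. In Section $4$ we build a matrix over the hyperfinite factor, and in Section $5$ we use it to solve the linear problem. The main results are deduced in Section $6$, and Section $7$ lists what remains open.
\mn
Von Neumann algebras come with a faithful normal tracial state $\tau$, and inclusions are unital and preserve it. We say that $M$ is \textit{embeddable} if every finite tuple in $M$ is the limit in $*$-moments of uniformly bounded tuples of matrices. This property passes to free products \cite{V}. For a subfield $K\subset\Cz$ we put
\[\Lambda_K(M)=M\otimes_K M^o,\qquad \Lambda(M)=\Lambda_\Cz(M).\]
Bi-modules are left $\Lambda(M)$-modules via $(a\otimes b^o)\cdot x=axb$. We write $\Ue(M)$, or just $\Ue$, for the ring of operators affiliated with $M\hot M^o$. Dimensions refer to left $\Ue$-modules, see \cite{L}, and $\Tr$ is the non-normalized trace on matrices over $M\hot M^o$. The following facts are taken from Section $3$ of \cite{T}.
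\begin{enumerate}
\item[(a)] The ring $\Ue$ is von Neumann regular and self-injective, and $\beta_k^{(2)}(M)$ is the dimension of the Hochschild homology $H_k(M,\Ue)$.
\item[(b)] A $\Ue$-module has positive dimension if and only if it admits a non-zero homomorphism to $\Ue$.
\item[(c)] For every left $\Lambda(M)$-module $X$, the natural pairing identifies
\[\Ext^k_{\Lambda(M)}(X,\Ue)=\Hom_{\Ue}\big(\Tor_k^{\Lambda(M)}(\Ue,X),\Ue\big).\]
\end{enumerate}

\section{Derivations on free products}

Derivations on $M$ are $\Cz$-linear, and no continuity is required. The closest earlier result is the following.

\begin{theorem}[Huang--Kudaybergenov--Sukochev--Yan, Theorem $1.1$ in \cite{HKSY}]
Let $s_1,\dots,s_n$ be free semicircular generators of $LF_n$, where $2\leq n<\infty$. Arbitrary values in $\Ue$ can be prescribed for a derivation $LF_n\to\Ue$ on these generators.
\end{theorem}

We need a version which allows for coefficients and for linear relations among the generators.

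\begin{theorem}\label{derivations}
Let $N$ be embeddable, let $M=N\ast LF_\infty$, and let $T$ be an $l\times m$ matrix over $\Lambda(N)$. There is a column $Y\in M^m$ with $T\cdot Y=0$ which has the following property. For every column $y\in(\Ue)^m$ with $Ty=0$, there is a derivation $\delta\colon M\to\Ue$ with
\[\delta|_N=0\quad\mbox{and}\quad\delta(Y_j)=y_j,\quad 1\leq j\leq m.\]
\end{theorem}

The strategy of the proof, including the use of a symplectic form to bound the size of a set of conormal vectors, is that of \cite{HKSY}. We work with volumes instead of packing numbers and give all details.

\subsection{A quantitative Sard lemma}

\begin{lemma}\label{bezout}
Let $\Psi\colon\Rz^q\to\Rz^r$ and $F\colon\Rz^q\to\Rz^s$ be polynomial maps of degree at most $2$, with $|\Psi(x)|\geq|x|$. Assume that $dF_1\wedge\dots\wedge dF_s=\sum_Jc_J\,d\Psi_J$ with constants $c_J$, where $d\Psi_J=\bigwedge_{j\in J}d\Psi_j$. Then
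\[\vol\, F(\{|\Psi|\leq\rho\})\leq3^{q+s}\,\pi^{s/2}\,e^{(\rho+1)^2}\sum_J|c_J|.\]
\end{lemma}
\begin{proof}
Put $G(x,\mu)=\nabla|\Psi|^2(x)-DF(x)^t\mu$, a map $\Rz^{q+s}\to\Rz^q$. Choose a regular value $v$ of $G$ with $|v|\leq1$. Then $C=G^{-1}(v)$ is a manifold of dimension $s$. Let $C_0$ be the part of $C$ on which $|\Psi|\leq\rho+1$.

Let $t\in F(\{|\Psi|\leq\rho\})$ be a regular value of $F$. The function $|\Psi(x)|^2-\langle v,x\rangle$ attains its minimum on $F^{-1}(t)$. At a minimizer we have $|\Psi|^2-|\Psi|\leq\rho^2+\rho$, so that $|\Psi|\leq\rho+1$. By the Lagrange multiplier rule, $t\in F(C_0)$. Sard's theorem and the area formula now give
\[\vol\, F(\{|\Psi|\leq\rho\})\leq\sum_J|c_J|\int_{C_0}|d\Psi_J|=\sum_J|c_J|\int_{|u|\leq\rho+1}\#\big(C_0\cap\Psi_J^{-1}(u)\big)\,du.\]
For almost every $u$, the points being counted are non-degenerate solutions of $q+s$ equations of degree at most $3$. By B\'ezout's theorem, there are at most $3^{q+s}$ of them. Finally, comparison with the Gaussian integral shows that a ball of radius $R$ in $\Rz^s$ has volume at most $\pi^{s/2}e^{R^2}$.
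\end{proof}

\begin{lemma}\label{sard}
Let $P\colon\Rz^u\to\Rz^v$ be a polynomial map of degree at most $2$. For $(x,\zeta)\in\Rz^u\times\Rz^v$, put $\theta=DP(x)^t\zeta$. Let $a\leq u$, let $I\subset\{1,\dots,a\}$ have $h$ elements, and let $\sigma,\rho>0$. Denote by $S_I\subset\Rz^a\times\Rz^I$ the set of values which $(x_1,\dots,x_a,(\theta_i)_{i\in I})$ takes subject to
\begin{equation}\label{region}
|x|^2+|\zeta|^2+\sigma^{-2}\Big(|P(x)|^2+\sum_{i>a}\theta_i^2\Big)\leq\rho^2.
\end{equation}
Then $\vol(S_I)\leq200^{u+v}e^{(\rho+1)^2}\sigma^h$.
\end{lemma}
\begin{proof}
Differentiating the identity $\sum_i\theta_i\,dx_i=\sum_j\zeta_j\,dP_j$, we get
\[\sum_{i\leq a}d\theta_i\wedge dx_i=\sigma\omega,\qquad\omega=\sum_jd\zeta_j\wedge d(P_j/\sigma)-\sum_{i>a}d(\theta_i/\sigma)\wedge dx_i.\]
Take the $h$-th power and multiply by the $dx_i$ with $i\leq a$, $i\notin I$. This yields
\[\bigwedge_{i\leq a}dx_i\wedge\bigwedge_{i\in I}d\theta_i=\pm\,\sigma^h\,\frac{\omega^h}{h!}\wedge\bigwedge_{i\leq a,\ i\notin I}dx_i.\]
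The right side is $\sigma^h$ times a sum of at most $2^{u+v}$ forms $\pm d\Psi_J$, where $\Psi=(x,\zeta,P/\sigma,(\theta_i/\sigma)_{i>a})$. Now apply Lemma \ref{bezout} with $q=u+v$ and $s=a+h\leq2q$, and note that $54\pi<200$.
\end{proof}

\subsection{Construction of the derivations}

\begin{proof}[Proof of Theorem \ref{derivations}]
Let $c_1,c_2,\dots$ be $*$-free circular generators of $LF_\infty$. For $v\in\Lambda(N)$, we have $\|v\cdot c_j\|_2=\|v\|_2$. Writing $c_j$ as the sum of a creation and an annihilation operator over $N$, one also gets the standard estimate
\[\|v\cdot c_j\|\leq\|(\tau\otimes{\rm id})(vv^*)\|^{1/2}+\|({\rm id}\otimes\tau)(vv^*)\|^{1/2}\leq2\|v\|.\]
By Kaplansky's theorem, $v\mapsto v\cdot c_j$ extends to a $\Lambda(N)$-linear map $N\hot N^o\to M$. Let $e\in M_m(N\hot N^o)$ be the kernel projection of $T$ and put $k=\Tr(e)$. We define $Y=e\cdot c$, where $c=(c_1,\dots,c_m)^t$. Clearly $T\cdot Y=0$.
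\mn
\textit{Step 1: reduction to finitely many relations.} Take one variable for each $Y_j$, and one for each element of $M$. Let $\Omega$ be the left $\Ue$-module generated by their differentials, modulo the differentials of all non-commutative polynomial relations of degree at most $2$ which hold in $M$. The polynomials have coefficients in $N$, which are treated as constants. Then $\Hom_{\Ue}(\Omega,\Ue)$ is the space of derivations which vanish on $N$.

Let $\Theta\subset(\Ue)^m$ be the module of rows $\theta$ with $\sum_j\theta_j\,dY_j=0$ in $\Omega$. It contains $(\Ue)^lT=(\Ue)^m(1-e)$. If equality holds, then $dY_j\mapsto y_j$ is well-defined on the span of the $dY_j$. It extends to $\Omega$ by self-injectivity, and we are done.

Suppose that equality fails. Then $\Theta$ contains the rows of a projection $f$ with $\Tr(f)=m-k+3\gamma$, for some $\gamma>0$. These rows are consequences of finitely many relations $P=(P_1,\dots,P_r)$, which hold at a tuple $x=(Y,z)\in M^{m+m'}$. So, if $J=(J_Y,J_z)$ is the Jacobian of $P$, there is a matrix $W$ over $\Ue$ with $WJ(x)=(f,0)$. After multiplication by $(1+WW^*)^{-1/2}$, we have $\|W\|\leq1$ and $WJ_z(x)=0$, while $WJ_Y(x)$ still has rank $m-k+3\gamma$. Write $\nu_s(A)$ for the trace of the spectral projection of $|A|$ for $(s,\infty)$. Fix $s>0$ with $\nu_s(WJ_Y(x))>m-k+2\gamma$.
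\mn
\textit{Step 2: matrix models.} Let $0<\sigma<1$. Below, $C_1$ and $C_2$ depend neither on $\sigma$ nor on the matrix size $n$. Let $\mathcal A$ be the $*$-algebra generated by $N$ and the $c_j$. Using Kaplansky's theorem, approximate $e$, $z$ and $W$ in $2$-norm, without increasing operator norms, by $e'$, $z'$ and $W'$ with entries in $\Lambda(N)$, $\mathcal A$ and $\mathcal A\otimes\mathcal A^o$, respectively. Put $x'=(e'\cdot c,z')$. If the approximation is good enough, then
\begin{equation}\label{approx}
\begin{gathered}
\|x'\|_2<C_1,\quad\|W'\|_2<C_1,\quad\|P(x')\|_2<\sigma,\quad\|W'J_z(x')\|_2<\sigma,\\
\nu_s(W'J_Y(x'))>m-k+2\gamma,\qquad\nu_{1/2}(e')>k-\gamma.
\end{gathered}
\end{equation}
Only finitely many elements of $N$ occur in $P$, $e'$, $z'$ and $W'$. Replace them by deterministic $n\times n$ matrices which approximate them in $*$-moments. Replace the $c_j$ by independent complex Gaussian matrices with entries of variance $1/n$. An elementary tensor $a\otimes b^o$ then acts on $H=M_n(\Cz)$ by $X\mapsto aXb$, with normalized trace $\tr(a)\tr(b)$. By asymptotic freeness, see \cite{V} or Section $5.4$ in \cite{AGZ}, all $*$-moments converge in probability. Hence, for a suitable large $n$, the inequalities (\ref{approx}) hold for the matrices with probability at least $\frac12$. Here, traces of operators on $H$ are divided by $n^2$. We keep the same notation for the matrices. Now $P\colon H^{m+m'}\to H^r$ is a deterministic polynomial map of degree at most $2$, with derivative $J$.

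Give $H$ the Euclidean norm $|X|=n\|X\|_2$. The Gaussian matrices have density $\pi^{-n^2}e^{-|X|^2}$. Let $E\subset H^m$ be the spectral subspace of $e'e'^*$ for $(\frac14,\infty)$. It is deterministic, and $\dim_\Cz E>(k-\gamma)n^2$. Put $a=\dim_\Rz E$ and choose real orthonormal coordinates on $H^{m+m'}$ such that $E$ is spanned by the first $a$ axes. The $E$-component of $x'$ is Gaussian, with density at most $2^a$.
\mn
\textit{Step 3: comparison of volumes.} Fix an outcome for which (\ref{approx}) holds. For $\xi\in H^m$, put $\zeta=W'^*\xi$. In the notation of Lemma \ref{sard}, we then have
\[\theta=(\theta_Y,\theta_z)=\big((W'J_Y(x'))^*\xi,\ (W'J_z(x'))^*\xi\big).\]
The inequality $|\theta_Y|\geq s|\xi|$ holds on a subspace of complex dimension greater than $(m-k+2\gamma)n^2$. The condition $\theta_Y\in E$ has codimension less than $(m-k+\gamma)n^2$. By Chebyshev's inequality, each of the bounds
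\[|\zeta|\leq2C_1\gamma^{-1/2}|\xi|,\qquad|\theta_z|\leq2\sigma\gamma^{-1/2}|\xi|\]
holds on a subspace of codimension at most $\gamma n^2/4$. Thus all four conditions hold on a real subspace of dimension $h=\lceil\gamma n^2\rceil$. Its image under $\xi\mapsto\theta_Y$ is an $h$-dimensional subspace $V\subset E$. Every point of a unit cube in $V$ with a vertex at $0$ is of the form $\theta_Y$, for a pair $(x',\zeta)$ which satisfies (\ref{region}) with $\rho=C_2n$.

By the Cauchy--Binet formula, the volumes of the $h$-dimensional coordinate projections of this cube add up to at least $1$. So the volumes of the fibres of the sets $S_I$, $|I|=h$, over the $E$-component of $x'$ add up to at least $1$. This happens with probability at least $\frac12$, and hence over a subset of $E$ of volume at least $2^{-a-1}$. Fubini's theorem and Lemma \ref{sard} give
\[2^{-a-1}\leq\sum_{|I|=h}\vol(S_I)\leq2^a\cdot200^{2(m+m'+r)n^2}e^{(C_2n+1)^2}\sigma^{\gamma n^2}.\]
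Since $a\leq2mn^2$, this is impossible if $\sigma$ was chosen small enough.
\end{proof}

\section{Reduction to a linear problem}

From now on, $\Ue$ is viewed as a right module over $\Lambda(M)$ in the first argument of $\Tor$, and as a left module in the second. The dimension is taken with respect to left multiplication on the first argument. The next result converts classes in $\Tor_p(\Ue,\Ue)$ into Hochschild classes of degree $p+1$.

\begin{proposition}\label{linear}
Let $N$ be embeddable, let $M=N\ast LF_\infty$, and let $p\geq1$. If the image of the natural map
\begin{equation}\label{change}
\Tor_p^{\Lambda(N)}(\Ue,\Ue)\longrightarrow\Tor_p^{\Lambda(M)}(\Ue,\Ue),\qquad\Ue=\Ue(M),
\end{equation}
has positive dimension, then $\beta_{p+1}^{(2)}(M)=\infty$.
\end{proposition}
\begin{proof}
Let $C_n=\Ue\otimes M^{\otimes n}$ be the Hochschild complex, with differential $b$. For $A\in\{N,M\}$ and an $A$-bi-module $X$, form the square-zero extension $A\oplus X$, and let it act on $\Ue$ through $A$. Its Hochschild complex with coefficients in $\Ue$ is graded by the number of tensor factors from $X$. The part of weight one in degree $p+1$ is
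\[D_p(A,X)=\bigoplus_{i=0}^p\Ue\otimes A^{\otimes i}\otimes X\otimes A^{\otimes(p-i)}.\]
Up to signs, $D_*(A,X)$ is the complex $\Ue\otimes_{\Lambda(A)}(B\otimes_AX\otimes_AB)$, where $B$ is the bar resolution of $A$. So its homology is $\Tor_*^{\Lambda(A)}(\Ue,X)$. We use two constructions.

First, a derivation $\delta\colon M\to\Ue$ gives a homomorphism $a\mapsto(a,\delta(a))$ into $M\oplus\Ue$. The weight one component of the induced map is a chain map
\[\delta_*\colon C_{p+1}\to D_p(M,\Ue),\qquad u\otimes a_0\otimes\dots\otimes a_p\mapsto\sum_iu\otimes a_0\otimes\dots\otimes\delta(a_i)\otimes\dots\otimes a_p.\]

Secondly, a map of $N$-bi-modules $Y\colon X\to M$ gives a map $Y_*\colon D_p(N,X)\to C_{p+1}$. It commutes with all faces, except for the outer faces which move the factor $Y(x)$ into the coefficient. Hence, if $\alpha\in D_p(N,X)$ is a cycle whose tensor factors from $N$ span the finite dimensional space $V$, then
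\[b(Y_*\alpha)\in\Ue\otimes V^{\otimes p}\]
for every $Y$. Moreover, $\delta_*Y_*\alpha=(\delta\circ Y)_*\alpha$ whenever $\delta|_N=0$.

By assumption, some class $\bar\alpha$ in the image of (\ref{change}) generates a module of dimension $c>0$. Every module is a filtered colimit of finitely presented ones. Thus there are a module $X=\Lambda(N)^m/\Lambda(N)^lT$, a $\Lambda(N)$-linear map $y\colon X\to\Ue$ and a cycle $\alpha\in D_p(N,X)$ such that $y_*\alpha$ represents $\bar\alpha$. Apply Theorem \ref{derivations} to the direct sum of $L$ copies of $T$. We obtain bi-module maps $Y^1,\dots,Y^L\colon X\to M$ and derivations $\delta_1,\dots,\delta_L$ vanishing on $N$, such that $\delta_i\circ Y^i=y$ and $\delta_i\circ Y^j=0$ for $i\neq j$.

Let $Z$ be the module of those $u\in(\Ue)^L$ for which $\sum_ju_jY^j_*\alpha$ is a cycle. The quotient $(\Ue)^L/Z$ has dimension at most $(\dim_\Cz V)^p$. The composition
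\[Z\longrightarrow H_{p+1}(M,\Ue)\xrightarrow{(\delta_{i*})_i}\Tor_p^{\Lambda(M)}(\Ue,\Ue)^L\]
sends $u$ to $(u_i\bar\alpha)_i$. We conclude that $\beta_{p+1}^{(2)}(M)\geq Lc-(\dim_\Cz V)^p$ for every $L$.
\end{proof}

\section{A matrix over the hyperfinite factor}

The aim of this section is an overdetermined system of linear equations with infinitely many solutions of a special kind. Each of them solves the system only because certain scalars act in the same way from the left and from the right.

We start with a finite dimensional construction. It is a higher order version of the familiar fact that the Heisenberg relation can be solved by matrices up to an error of small rank. Words are taken in the alphabet $\{1,2,3\}$, and $|w|$ is the length of $w$.

\begin{lemma}\label{heisenberg}
For every $\eps>0$ there are $d\geq2$, a projection $q$, and matrices $a_1,a_2,a_3$ and $(z_w)_w$ in $M_d(\Qz)$, such that $\tr(1-q)<\eps$, $\|a_i\|<\eps$, $z_\emptyset=1$, only finitely many $z_w$ are non-zero, and
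\begin{equation}\label{tree}
q\,[a_i,z_{jw}]\,q=\delta_{ij}\,qz_wq,\quad\mbox{for all } i,j,w.
\end{equation}
\end{lemma}
\begin{proof}
Fix $L\geq2$ with $3/(L+1)<\eps$. Consider the commutative polynomial ring in variables $t_w$, $1\leq|w|\leq L$, graded by $\deg t_w=|w|$, and put $t_\emptyset=1$. Define derivations of degree $-1$ by $\partial_it_{jw}=\delta_{ij}t_w$. Let $V_s$ be the space of polynomials of degree $s$, and declare the monomials to be orthonormal. The sequence $\dim V_s$ is non-decreasing and grows polynomially. So there is an $n$ with $\dim V_{n+L}\leq2\dim V_n$.

Let $a_i$ and $z_w$ be the compressions of $\partial_i$ and of multiplication by $t_w$ to $V_n\oplus\dots\oplus V_{n+L}$. Put $z_w=0$ for $|w|>L$. Let $q$ be the projection onto the sum of the $V_s$ with $n<s<n+L$. Then $\tr(1-q)\leq3/(L+1)$.

Apply (\ref{tree}) to a vector in $V_s$, where $n<s<n+L$. If $s+|w|\geq n+L$, both sides vanish. Otherwise all intermediate degrees lie in $[n,n+L]$, and the claim follows from $[\partial_i,t_{jw}]=\delta_{ij}t_w$. Finally, replace $a_i$ by $\rho a_i$ and $z_w$ by $\rho^{-|w|}z_w$, for a small rational $\rho>0$.
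\end{proof}

Let $R$ be the hyperfinite II$_1$ factor. For $x\in R$, we put
\[\Delta(x)=x\otimes1-1\otimes x^o\in\Lambda_\Qz(R).\]
If $\lambda$ is a scalar, then $\Delta(\lambda)$ is central, and it maps to zero in $\Lambda(R)$.

\begin{proposition}\label{matrix}
There are a projection $q\in R$ with $3\tau(q)^2>2$ and a $3\times2$ matrix $T$ over $\Lambda_\Qz(R)$ with $QT=T$, where $Q=q\otimes q^o$, such that the following holds. For each $m\geq1$ there are a finite set $\Sigma_m\subset\Cz$, a column $y_m\in\Lambda_\Qz(R)^2$, and columns $v_\lambda\in\Lambda_\Qz(R)^3$ for $\lambda\in\Sigma_m$, with these properties:
\begin{enumerate}
\item $Ty_m=\sum_{\lambda\in\Sigma_m}\Delta(\lambda)v_\lambda$;
\item for each $m$, the $v_\lambda$ with $\lambda\in\Sigma_m$ generate the right module $Q\Lambda_\Qz(R)^3$;
\item the sets $\Sigma_m$ are disjoint, and their union is algebraically independent over $\Qz$.
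\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{heisenberg} with $\eps=2^{-m}/10$ to get $q_m$, $a_{i,m}$ and $z_{w,m}$ in $M_{d_m}(\Qz)$. Choose $b_{i,m}\in M_{d_m}(\Cz)$, for $i=1,2,3$, of norm at most $2^{-m}$, such that all entries of all these matrices are algebraically independent. Let $\Sigma_m$ be the set of entries of $b_{1,m},b_{2,m},b_{3,m}$. Realize $R$ as the infinite tensor product of the algebras $M_{d_m}(\Cz)$ and put
\[a_i=\sum_ma_{i,m},\qquad b_i=\sum_mb_{i,m},\qquad q=\prod_mq_m.\]
Then $\tau(q)\geq\frac9{10}$, so $3\tau(q)^2>2$. We define the $i$-th row of $T$ to be
\[\big(\,Q\Delta(b_i),\ -Q\Delta(a_i)\,\big).\]

Fix $m$. Let $e_{st}$ be the matrix units of the $m$-th tensor factor, and write $z_w=z_{w,m}$. Put
\[E=\sum_se_{s1}\otimes e_{1s}^o,\qquad f_{st}=e_{s1}\otimes e_{1t}^o.\]
Then $(e_{st}\otimes1)E=f_{st}=(1\otimes e_{st}^o)E$. It follows that
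\begin{equation}\label{scalars}
\Delta(\lambda e_{st})E=\Delta(\lambda)f_{st},\quad\forall\lambda\in\Cz,
\end{equation}
and that $\Delta(r)E=0$ for $r\in M_{d_m}(\Qz)$. Since $Q=Q(q_m\otimes q_m^o)$, Equation (\ref{tree}) gives
\begin{equation}\label{tree2}
Q\Delta(a_{i,m})(z_{jw}\otimes1)E=Q\big(q_m[a_{i,m},z_{jw}]q_m\otimes1\big)E=\delta_{ij}\,Q(z_w\otimes1)E.
\end{equation}

The elements $A_i=\Delta(a_i-a_{i,m})$ and $B_i=\Delta(b_i-b_{i,m})$ commute with $\Lambda_\Qz(M_{d_m}(\Cz))$. For a word $w=w_1\dots w_r$, write $A^w=A_{w_1}\cdots A_{w_r}$. Consider the finite sum
\[Z=\sum_w\sum_{k=1}^3(-1)^{|w|}(z_{wk}\otimes1)\,E\,A^wB_k.\]
We compute $Q\Delta(a_{i,m})Z$ with the help of (\ref{tree2}). The empty word contributes $QEB_i$. The words $w=iw'$ contribute $-QA_iZ$, and all other words contribute zero. Hence
\[Q\Delta(a_i)Z=QB_iE.\]
Put $y_m=(E,Z)^t$. The $i$-th entry of $Ty_m$ is then $Q\Delta(b_{i,m})E$. If $\lambda$ is the $(s,t)$-entry of $b_{i,m}$, let $v_\lambda$ be the column with $Qf_{st}$ in position $i$ and zeros elsewhere. Now (1) follows from (\ref{scalars}), and (2) follows from $\sum_{s,t}f_{st}(e_{1s}\otimes e_{t1}^o)=1$.
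\end{proof}

\section{Deformations of the scalars}

\subsection{The obstruction class}

Let $\eta\colon\Cz\to\Cz$ be a derivation over $\Qz$, and let $\Cz[\eps]$ be the ring of dual numbers. The rule $\lambda\otimes\mu\mapsto\lambda\mu+\eps\,\eta(\lambda)\mu$ defines a ring homomorphism $\Cz\otimes_\Qz\Cz\to\Cz[\eps]$. We put
\[\Lambda^\eta(M)=\Lambda_\Qz(M)\otimes_{\Cz\otimes_\Qz\Cz}\Cz[\eps].\]
Since $\Lambda_\Qz(M)$ is free over $\Cz\otimes_\Qz\Cz$, this ring is free over $\Cz[\eps]$. Its reduction modulo $\eps$ is $\Lambda(M)$. The element $\Delta(\lambda)$ maps to $\eps\,\eta(\lambda)$. In particular, if $\eta$ vanishes on a subfield $K$, then $\Lambda^\eta(M)$ is an algebra over $\Lambda_K(M)$.

We recall a construction of D. Eisenbud \cite{E}. Let $(P,d)$ be a complex of free left $\Lambda(M)$-modules. Lift $d$ to a map $\tilde d$ of free $\Lambda^\eta(M)$-modules. Then $\tilde d^{\,2}=\eps\kappa$ for a map $\kappa\colon P\to P$ of degree $-2$. It is a chain map, because $\tilde d$ commutes with $\tilde d^{\,2}$. Any chain map $f$ between two such complexes commutes with $\kappa$ up to homotopy. Indeed, if $\tilde f$ is a lift of $f$ and $\tilde d\tilde f-\tilde f\tilde d=\eps h$, then $\kappa f-f\kappa=dh+hd$.

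Let $\pi\colon F\to\Ue$ be a free resolution of the left $\Lambda(M)$-module $\Ue$. The cocycle $\pi\kappa\colon F_2\to\Ue$ defines a class
\[\kappa_\eta(M)\in\Ext^2_{\Lambda(M)}(\Ue,\Ue),\]
which does not depend on the choices.

\begin{definition}
We call $M$ unobstructed if $\kappa_\eta(M)=0$ for every derivation $\eta$ of $\Cz$. Otherwise $M$ is called obstructed.
\end{definition}

\begin{lemma}\label{lift}
If $\kappa_\eta(M)=0$, then there is an exact sequence of left $\Lambda^\eta(M)$-modules
\[0\to\Ue\stackrel{\iota}{\to}\widetilde\cU\stackrel{\rho}{\to}\Ue\to0,\]
such that $\iota\rho$ is multiplication by $\eps$.
\end{lemma}
\begin{proof}
By assumption, $\pi\kappa=\pi hd_2$ for some $h\colon F_1\to F_0$. After replacing $\tilde d_1$ by $\tilde d_1-\eps h$, we may assume that $\pi\kappa=0$. Let $\widetilde\cU$ be the cokernel of $\tilde d_1$. Its reduction modulo $\eps$ is $\Ue$, and multiplication by $\eps$ induces a surjection $\iota\colon\Ue\to\eps\,\widetilde\cU$. To see that $\iota$ is injective, suppose that $\eps f=\tilde d_1g$. The reduction of $g$ is a cycle, so $g=\tilde d_2g'+\eps g''$. Modulo $\eps$, we get $f=\kappa g'+d_1g''$, which lies in the kernel of $\pi$.
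\end{proof}

We will now verify the hypothesis of Proposition \ref{linear} in both cases. The following notation is used. Suppose that $N$ contains $N_0\hot\cdots\hot N_0$. Then $X^{(j)}$ denotes the copy, in the $j$-th factor, of a matrix $X$ over $\Lambda_\Qz(N_0)$, $\Lambda(N_0)$, $\Lambda^\eta(N_0)$ or $\Ue(N_0)$. Entries of different copies commute. So we can form Kronecker products of matrices and tensor products of complexes in the usual way. A Kronecker product of non-zero matrices over different copies of $\Ue(N_0)$ is non-zero.

\subsection{The unobstructed case}

\begin{proposition}\label{unobstructed}
Let $R\subset N\subset M$, and assume that $M$ is unobstructed. Then the image of the map {\rm(\ref{change})} has positive dimension for every $p\geq1$.
\end{proposition}
\begin{proof}
Write $R$ as a tensor product of $p$ copies of itself. Regard the matrix $T$ of Proposition \ref{matrix} as a complex $\Lambda_\Qz(R)^3\to\Lambda_\Qz(R)^2$ of row vectors, in degrees $1$ and $0$. Let $P$ be the complex of free $\Lambda_\Qz(N)$-modules obtained as the tensor product of $T^{(1)},\dots,T^{(p)}$. Cochains on $P$ are columns, and the coboundary is a signed sum of left multiplications by the $T^{(j)}$. The module $H_p(\Ue\otimes P)$ consists of the rows in $(\Ue)^{3^p}$ which are annihilated by all $T^{(j)}$.

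Let $\mathcal W\subset H_p(\Ue\otimes P)$ be the submodule of rows $\omega$ with $\omega=\omega Q^{(1)}\cdots Q^{(p)}$. Since $3\tau(q)^2>2$, there is a non-zero row $w=wQ$ over $\Ue(R)$ with $wT=0$. The row $w^{(1)}\otimes\dots\otimes w^{(p)}$ is a non-zero element of $\mathcal W$. Hence $\mathcal W$ has positive dimension.

Let $K\subset\Cz$ be a subfield. An $i$-cocycle $c$ on $P$ with values in $\Ue$ is a chain map from $\Lambda_K(M)\otimes P$ to $\Ue$, placed in degree $i$. It induces a $\Ue$-linear map
\[c_K\colon H_p(\Ue\otimes P)\to\Tor_{p-i}^{\Lambda_K(M)}(\Ue,\Ue),\]
which is compatible with enlarging $K$. The $0$-cocycles form the kernel of a matrix over $\Ue$. As a right $\Ue$-module, they are generated by the columns $g^1,\dots,g^{2^p}$ of the kernel projection. Each $g^i_\Cz$ factors through (\ref{change}). So it suffices to show that these maps are jointly injective on $\mathcal W$.
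\mn
Let $\omega\in\mathcal W$ be annihilated by all $g^i_\Cz$. The ring $\Lambda(M)$ is the filtered colimit of the rings $\Lambda_K(M)$, with $K$ finitely generated, and $\Tor$ commutes with such colimits. Thus there is a finitely generated field $K$ with $g^i_K(\omega)=0$ for all $i$. Right multiplications are endomorphisms of the left module $\Ue$. It follows that
\begin{equation}\label{dies}
c_K(\omega)=0,\quad\mbox{for every $0$-cocycle } c.
\end{equation}
Since $K$ has finite transcendence degree, there is an $m$ such that $\Sigma=\Sigma_{m+1}\cup\dots\cup\Sigma_{m+p}$ is algebraically independent over $K$. Pick arbitrary elements $\lambda_j\in\Sigma_{m+j}$. There are derivations $\eta_j$ of $\Cz$ with $\eta_j(\lambda_j)=1$ which vanish on $K$ and on $\Sigma\setminus\{\lambda_j\}$. For $0\leq j\leq p$, consider the following $j$-cochain with values in $\Lambda_\Qz(M)$:
\[\tilde c^{\,j}=v_{\lambda_1}^{(1)}\otimes\dots\otimes v_{\lambda_j}^{(j)}\otimes y_{m+j+1}^{(j+1)}\otimes\dots\otimes y_{m+p}^{(p)}.\]
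Its coboundary is the signed sum, over $i>j$, of the same expression with $y_{m+i}$ replaced by $Ty_{m+i}=\sum_{\lambda\in\Sigma_{m+i}}\Delta(\lambda)v_\lambda$. This vanishes in $\Lambda(M)$, so the image $c^j$ of $\tilde c^{\,j}$ in $\Ue$ is a cocycle. For $j<p$, the coboundary equals $\pm\eps\,\tilde c^{\,j+1}$ in $\Lambda^{\eta_{j+1}}(M)$.

Take the sequence of Lemma \ref{lift} for $\eta_{j+1}$. It is a sequence of $\Lambda_K(M)$-modules, because $\eta_{j+1}$ vanishes on $K$. Choose $\tilde1\in\widetilde\cU$ with $\rho(\tilde1)=1$. The cochain $\tilde c^{\,j}\tilde1$ lifts $c^j$, and its coboundary is $\pm\iota(c^{j+1})$. So the connecting homomorphism of the sequence sends the class of $c^j$ to that of $\pm c^{j+1}$. By naturality,
\[c^{j+1}_K=\pm\,\partial\circ c^j_K,\]
where $\partial$ is the connecting homomorphism for $\Tor^{\Lambda_K(M)}_*(\Ue,?)$. Starting from (\ref{dies}), we conclude by induction that $c^p_K(\omega)=0$ in $\Ue\otimes_{\Lambda_K(M)}\Ue$. Applying the multiplication map, we get
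\[\omega\cdot\big(v_{\lambda_1}^{(1)}\otimes\dots\otimes v_{\lambda_p}^{(p)}\big)=0.\]
This holds for all choices of the $\lambda_j$. Proposition \ref{matrix}(2) now shows that $\omega=\omega Q^{(1)}\cdots Q^{(p)}=0$.
\end{proof}

\subsection{The obstructed case}

\begin{proposition}\label{obstructed}
Let $N_0$ be obstructed and let $j\geq1$. Assume that $N\subset M$ contains the $j$-fold tensor power of $N_0$. Then the image of the map {\rm(\ref{change})} has positive dimension for $p=2j$.
\end{proposition}
\begin{proof}
Choose $\eta$ with $\kappa_\eta(N_0)\neq0$. By fact (c), this class pairs non-trivially with some $2$-cycle. The cycle is supported on a finitely generated free subcomplex of the resolution of $\Ue(N_0)$. In terms of matrices, we obtain the following data. There are matrices $S_2,S_1,C$ over $\Lambda(N_0)$, lifts $\tilde S_2,\tilde S_1$ to $\Lambda^\eta(N_0)$, and a row $w$ and a column $y$ over $\Ue(N_0)$, such that
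\begin{equation}\label{anomaly}
\tilde S_2\tilde S_1=\eps C,\qquad wS_2=0,\qquad S_1y=0,\qquad wCy\neq0.
\end{equation}
Let $P$ be the complex of free $\Lambda(M)$-modules obtained as the tensor product of $j$ copies of the complex with differentials $S_2,S_1$. Lift its differential by means of the copies of $\tilde S_2,\tilde S_1$. The mixed terms in $\tilde d^{\,2}$ cancel, so $\kappa_P$ is the sum of the operators given by $C^{(1)},\dots,C^{(j)}$. These operators commute and have square zero. Hence
\[\kappa_P^j=j!\,C^{(1)}\otimes\dots\otimes C^{(j)}\colon P_{2j}\to P_0.\]

Let $\pi\colon F\to\Ue$ be a free resolution over $\Lambda(M)$. Lift the $0$-cocycle $y^{(1)}\otimes\dots\otimes y^{(j)}$ to a chain map $f\colon P\to F$. The row $w^{(1)}\otimes\dots\otimes w^{(j)}$ is a cycle in $\Ue\otimes P_{2j}$. Its image under $f$ is a class $\alpha\in\Tor_{2j}^{\Lambda(M)}(\Ue,\Ue)$. This class lies in the image of (\ref{change}), since $P$ is defined over $N$. The cocycle $\pi\kappa_F^j$ defines a homomorphism $\Tor_{2j}^{\Lambda(M)}(\Ue,\Ue)\to\Ue$. As $\kappa_F^jf$ is homotopic to $f\kappa_P^j$, its value on $\alpha$ is
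\[j!\,(wCy)^{(1)}\cdots(wCy)^{(j)}\neq0.\]
The claim follows from fact (b).
\end{proof}

\section{Higher $L^2$-Betti numbers}

We can now put the pieces together. The following theorem applies in particular to $N\ast LF_\infty$, for every embeddable $N$.

\begin{theorem}\label{main}
Let $M$ be an embeddable von Neumann algebra with $M\cong M\ast LF_\infty$.
\begin{enumerate}
\item We have $\beta_1^{(2)}(M)=\beta_3^{(2)}(M)=\infty$.
\item If $M$ contains a copy of $M\hot M$, then $\beta_k^{(2)}(M)=\infty$ for every odd $k$.
\item If $M$ is unobstructed, then $\beta_k^{(2)}(M)=\infty$ for every $k\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $M=N\ast LF_\infty$ with $N\cong M$. Note that $N$ contains a copy of $R$. By Theorem \ref{derivations} for $T=0$ and arbitrary $m$, the module of derivations $M\to\Ue$ has infinite dimension. The inner derivations have dimension at most one. Hence $\beta_1^{(2)}(M)=\infty$, by Proposition $4.1$ in \cite{T}.

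If $M$ is unobstructed, then Propositions \ref{unobstructed} and \ref{linear} give $\beta_{p+1}^{(2)}(M)=\infty$ for all $p\geq1$. This proves (3), and also (1) and (2) in this case.

If $M$ is obstructed, then so is $N$. Proposition \ref{obstructed} applies with $N_0=N$ and $j=1$, and Proposition \ref{linear} gives $\beta_3^{(2)}(M)=\infty$. Under the hypothesis of (2), the algebra $N$ contains all of its own finite tensor powers. The same two propositions then give $\beta_{2j+1}^{(2)}(M)=\infty$ for every $j\geq1$.
\end{proof}

\begin{corollary}
For $2\leq n\leq\infty$, we have
\[\beta_3^{(2)}(LF_n)=\infty,\quad\mbox{whereas}\quad\beta_3^{(2)}(F_n)=0.\]
In particular, the third $L^2$-cohomology $H^3(LF_n,\Ue)$ does not vanish.
\end{corollary}
\begin{proof}
For $n=\infty$, this is Theorem \ref{main}(1), together with facts (b) and (c). For finite $n$, we use that $LF_n\cong LF_\infty$ by \cite{O}. This is the only place where our proofs depend on \cite{O}.
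\end{proof}

\begin{corollary}
There is a countable group $G$ such that $LG$ is a {\rm II}$_1$ factor and $\beta_k^{(2)}(LG)=\infty$ for every odd $k$.
\end{corollary}
\begin{proof}
Put $G_0=\{1\}$ and $G_{i+1}=(G_i\times G_i)\ast F_\infty$. The inclusion $G_0\subset G_1$ induces inclusions $G_i\subset G_{i+1}$ by functoriality. The union $G$ satisfies $G\cong(G\times G)\ast F_\infty$, so it has infinite conjugacy classes. Each $G_i$ is residually finite, and hence $LG$ is embeddable. Moreover, $LG\cong LG\ast LF_\infty$, and $LG$ contains $LG\hot LG$. Now Theorem \ref{main}(2) applies.
\end{proof}

\section{Conclusion}

The $L^2$-homology of a free group factor is not concentrated in degree one, although that of the group ring is. We expect that $\beta_k^{(2)}(LF_n)=\infty$ for all $k\geq1$, but we have proved this only under the assumption that $LF_\infty$ is unobstructed. By the proof of Proposition \ref{obstructed}, a failure of this assumption would be witnessed by a finite system as in (\ref{anomaly}). We know no example of such a system, and we cannot exclude one for any II$_1$ factor. In particular, we have no unconditional example of a non-zero $L^2$-Betti number in positive even degree.

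Embeddability was used only to construct the derivations of Section $2$. It would be interesting to know whether it is needed there, and whether the higher $L^2$-Betti numbers can be non-zero for a factor such as $L(F_2\times F_2)$, to which that construction does not apply.

\end{document}
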